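\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dotlt}{\mathrel{\dot\le}}
\newcommand{\dotgt}{\mathrel{\dot\ge}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\dout}{d_{\rm out}}

\title{Diversity--Multiplexing Tradeoff of Linear Equalization\\ in MIMO ISI Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
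This paper determines the diversity--multiplexing tradeoff of linear equalization over Rayleigh fading channels with $M$ transmit antennas, $N\ge M$ receive antennas and memory $\nu$. We find the best tradeoff attainable by any linear precoder, linear equalizer and slicer whose redundancy decays as a given power of the signal-to-noise ratio. Zero padding with minimum mean-square error (MMSE) equalization attains it. We also obtain the tradeoffs of single-carrier frequency-domain equalizers (SC-FDE), zero-forcing equalizers and infinite-length equalizers. With one antenna at each end, rate $R$, multiplexing gain $r$ and block length $L$, the outage diversity of the MMSE SC-FDE is
$\sum_{l=0}^{\min\{\nu,\lfloor 2^{-R}L\rfloor\}}(1-2lr)^+-r$
for non-integer $2^{-R}L$. At $r=0$ this is the formula of Tajer and Nosratinia. At $r>0$ it shows that only about $1/(2r)$ paths can be used, however long the block is. The proofs rest on a sharp estimate of the probability that a random matrix polynomial is nearly singular on an arc of the unit circle.
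\end{abstract}

\section{Introduction}

A linear equalizer removes intersymbol interference (ISI) with a filter and leaves the decisions to a slicer. Its most common block form is the single-carrier frequency-domain equalizer (SC-FDE), which needs only a cyclic prefix and two fast Fourier transforms~\cite{Falconer}. Zero-padded blocks and serial transmission with a long filter are the usual alternatives. All three are much cheaper than maximum likelihood (ML) detection, and the basic question is how much multipath diversity they give up. Tajer and Nosratinia~\cite{TN} found that the outage diversity of the minimum mean-square error (MMSE) SC-FDE at a fixed rate $R$ is $\min\{\nu,\lfloor2^{-R}L\rfloor\}+1$, where $\nu$ is the channel memory and $L$ the block length. Their formula suggests that any rate can be served at full diversity if $L$ grows like $2^R$. To see what happens at high rates, one must let both $R$ and $L$ grow with the signal-to-noise ratio (SNR) $\rho$. This is the setting of the diversity--multiplexing tradeoff (DMT) of Zheng and Tse~\cite{ZT}.

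We first recall what is known. For ML detection, the DMT of multiple-input multiple-output (MIMO) ISI channels was found by Medles and Slock~\cite{MS}. For linear receivers in \emph{flat} fading it was found by Kumar, Caire and Moustakas~\cite{KCM}. In ISI channels, redundant linear precoding gives full diversity with ML detection~\cite{WG} and, for suitable precoders, with linear equalization~\cite{Tep}. The closest work at positive multiplexing gain is that of Grokop and Tse~\cite{GT}; see also Slock~\cite{Slock}. For one antenna at each end, Grokop and Tse showed that linear equalizers miss the optimal DMT without a guard interval and attain it with zero-padded blocks whose length is fixed as $\rho\to\infty$.

The later work that we know concerns fixed rates. The infinite-length MMSE equalizer has full diversity at every fixed rate~\cite{TNA}. Mehana and Nosratinia~\cite{MN} extended~\cite{TN} to several receive antennas and gave bounds for MIMO ISI channels, and Dupuy and Loubaton~\cite{DL} improved the MIMO results. To our knowledge, the DMT of linear equalization in MIMO ISI channels, its dependence on the block length, and the best DMT over all linear transceivers have not been determined.

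Our analysis determines them. Let each symbol carry $r\log\rho$ bits and let $L$ grow as $\rho^{\ell}$. Put
\begin{equation}\label{eq:qD}
q=N-M+1,\qquad D=N(\nu+1)-M+1,\qquad w_l=\min\{q,(D-lq)^+\},
\end{equation}
\begin{equation}\label{eq:Psi}
\Psi_r(a)=\sum_{l\ge0}w_l\,(1-r+a-2la)^+-a .
\end{equation}
The diversity gains of the MMSE and zero-forcing (ZF) equalizers are as follows.
\begin{center}\small
\begin{tabular}{lll}
\hline
Format & MMSE & ZF\\
\hline
Zero padding & $\Psi_r(\min\{\ell,r,1-r\})$ & $\Psi_r(\min\{\ell,1-r\})$\\
Cyclic prefix, $\ell<r$ & $q(1-r)+(q-1)\min\{\ell,1-r\}$ & $q(1-r)+(q-1)\min\{\ell,1-r\}$\\
Cyclic prefix, $\ell>r$ & $\Psi_r(\min\{r,1-r\})$ & $q(1-r)+(q-1)\min\{\ell,1-r\}$\\
Serial & $\Psi_r(\min\{r,1-r\})$ & $(2q-1)(1-r)$\\
\hline
\end{tabular}
\end{center}
These are the exponents of both the outage probability and the error probability of uncoded quadrature amplitude modulation (QAM). For $\ell>0$ the first entry is a fundamental limit: no linear precoder with redundancy $\rho^{-\ell}$ and no linear equalizer can exceed it. For $M=1$ we also resolve the transition at $L\approx2^R$, which contains the formula of~\cite{TN} as the case $r=0$.

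Section~\ref{sec:model} describes the system. Sections~\ref{sec:mmse} and~\ref{sec:zf} treat MMSE and ZF equalizers. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} concludes. The main probability estimate is proved in the Appendix.

\section{System Description}\label{sec:model}

\subsection{Transmission Model}

The channel is
\[
\boldsymbol y_n=\sqrt\rho\sum_{i=0}^{\nu}\bH_i\bx_{n-i}+\boldsymbol n_n ,\qquad \bH(z)=\sum_{i=0}^\nu\bH_iz^i ,
\]
with $N\ge M$ and $\nu\ge1$. The $N\times M$ taps and the noise have independent $\mathcal{CN}(0,1)$ entries. The taps are constant during transmission and known only to the receiver. We write $\sigma(z)$ for the smallest singular value of $\bH(z)$, and we identify a finite vector sequence with its generating polynomial.

A \emph{linear scheme} sends $K\le MT$ independent unit-energy symbols $\bs$ in $T$ channel uses as $\bx=\bP\bs$. The precoder $\bP$ does not depend on the channel and satisfies $\|\bP\|_F^2\le MT$. The output lasts $T+\nu$ uses, so the \emph{redundancy} of the scheme is
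\[
\zeta=1-\frac{K}{M(T+\nu)} .
\]
The receiver observes $\sqrt\rho\,\bG\bs$ plus noise, where $\bG$ combines the precoder and the channel. We allow it to use the whole output, free of interference from other blocks. Discarding outputs or adding interference can only increase the error variances below.

The MMSE and ZF equalizers have error covariance $f(\bG^H\bG)$, where
\[
f(x)=\frac1{1+\rho x}\quad\text{(MMSE)},\qquad f(x)=\frac1{\rho x}\quad\text{(ZF)} .
\]
The mean error variance is $\varepsilon=\frac1K\tr f(\bG^H\bG)$. Three formats are of special interest.
\begin{itemize}
\item \emph{Zero padding (ZP).} Here $T=L$, $K=ML$ and $\bP=\boldsymbol I$.
\item \emph{Cyclic prefix (CP).} Here $T=L+\nu$ and $K=ML$ with $L>\nu$. The SC-FDE keeps $L$ outputs, so $\bG$ is block circulant and $\varepsilon=\frac1{ML}\sum_k\tr f(\bH(z_k)^H\bH(z_k))$. The \emph{tones} $z_k$ are the $L$-th roots of unity.
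\item \emph{Serial transmission.} The equalizer has infinite length, and the average over tones becomes an average over the unit circle.
\end{itemize}
For ZP and CP the redundancy is of order $1/L$.

\subsection{Diversity Analysis}

We write $g\doteq h$ if $\log(g/h)=o(\log\rho)$, and define $\dotlt$ and $\dotgt$ likewise. The letters $c$ and $C$ denote positive constants independent of $\rho$.

Each symbol carries $R$ bits, with $2^R\doteq\rho^r$, so the total multiplexing gain is $Mr$. Unless stated otherwise, $0<r<1$ and $L\doteq\rho^\ell$ with $0\le\ell<\infty$. As in~\cite{TN}, the rate loss of the guard interval is not deducted; it vanishes when $L\to\infty$. We study two exponents,
\[
\dout=-\lim_{\rho\to\infty}\frac{\log\Pr[\varepsilon>2^{-R}]}{\log\rho},\qquad
d=-\lim_{\rho\to\infty}\frac{\log P_{\rm err}}{\log\rho}.
\]
Here $P_{\rm err}$ is the probability that at least one symbol of the block is wrong when square $2^R$-QAM is used with a slicer. For serial transmission it refers to the $M$ symbols of one channel use. For the MMSE SC-FDE with $M=N=1$, the event $\varepsilon>2^{-R}$ is the outage event of~\cite{TN}.

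\begin{remark}
For the MMSE SC-FDE with joint encoding across antennas, outage is usually defined by $\prod_j\varepsilon_j>2^{-MR}$, where $\varepsilon_j$ is the error variance on antenna $j$. For $r>0$ this gives the exponents found below. Indeed, $\prod_j\varepsilon_j\le\varepsilon^M$. Conversely, the $\varepsilon_j$ are the diagonal entries of a matrix with unitarily invariant law, so given $\varepsilon$ they all exceed $c\varepsilon$ with probability at least $1/2$.
\end{remark}

\section{Diversity Analysis of MMSE Equalizers}\label{sec:mmse}

A linear equalizer fails when $\sigma(z)$ is small on a large enough part of the unit circle. A fade of depth $\rho^{-\beta}$ on an arc of length $\rho^{-a}$ adds about $\rho^{-a}f(\rho^{-\beta})$ to $\varepsilon$. We first find the probability of such a fade and then optimize over its width.

\subsection{Narrowband Fades}

For $\beta,a\ge0$ define
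\[
\Phi(\beta,a)=\sum_{l\ge0}w_l(\beta-2la)^+,\qquad\text{so that}\qquad \Psi_r(a)=\Phi(1-r+a,a)-a .
\]
The weights satisfy $w_0=w_1=q$ and $\sum_{l<k}w_l=\min\{kq,D\}$. Hence $\Psi_r$ has slope at most $-1$ on $[0,1-r]$ and slope $q-1\ge0$ afterwards, and
\[
\Psi_r(0)=D(1-r),\qquad\Psi_r(1-r)=(2q-1)(1-r).
\]
We also use a standard fact~\cite{ZT}: the squared smallest singular value of an $n\times M$ Gaussian matrix, $n\ge M$, is below $\rho^{-\beta}$ with probability $\doteq\rho^{-(n-M+1)\beta}$. In particular,
\begin{equation}\label{eq:tone}
\Pr[\sigma(z)^2\le\rho^{-\beta}]\doteq\rho^{-q\beta}\qquad\text{for each } |z|=1 .
\end{equation}

Almost surely no minor of $\bH(z)$ vanishes identically. Fix an integer $n_0=n_0(M,N,\nu)$ larger than the total number of zeros of all these minors. The following estimate is the main tool of the paper.

\begin{lemma}\label{lem:upper}
Let $\mathcal A(\beta,a)$ be the event that $\sigma(z)^2\le\rho^{-\beta}$ at $n_0$ points of the unit circle whose mutual distances are at least $\rho^{-a}$. Then, uniformly for bounded $\beta,a\ge0$,
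\[
\Pr[\mathcal A(\beta,a)]\dotlt\rho^{\,a-\Phi(\beta,a)} .
\]
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

A subset of the circle of measure $\rho^{-a}$ contains $n_0$ points at mutual distances at least $c\rho^{-a}$. So does a set of $L\rho^{-a}\ge n_0$ tones. Lemma~\ref{lem:upper} applies in both cases, since constants change the exponents only by $o(1)$. The next two lemmas show that it is sharp for $\beta\ge2a$.

\begin{lemma}\label{lem:lower}
For $\beta,a\ge0$ and $|z_0|=1$ there is an event $E(z_0)$ of probability at least $c\rho^{-\Phi(\beta,a)}$ on which the following holds. The taps are bounded by $C$. There is a vector polynomial $\bv(z)$ of degree at most $(M-1)\nu$, with coefficients bounded by $C$ and $\|\bv(z)\|\ge1/2$ on the unit circle, such that
\[
\|\bH(z)\bv(z)\|\le C\rho^{-\beta/2}\qquad\text{for }|z-z_0|\le\rho^{-a}.
\]
\end{lemma}
\begin{proof}
Write $\bH=[\bA\ \bb]$, where $\bb$ is the last column. With probability at least $c$, $\bA$ is bounded and its top square minor has modulus at least $1/2$ on the whole circle. Fix such an $\bA$. Let $\bv$ be the vector of signed maximal minors of the first $M-1$ rows of $\bH$, with $\bv=1$ if $M=1$. Its last entry is that top minor, up to sign.

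The first $M-1$ entries of $\bH\bv$ vanish. The other $q$ entries are $M\times M$ minors of $\bH$. They form a polynomial $\sum_l\bg_l(z-z_0)^l$ that is linear in $\bb\in\mathbb C^{N(\nu+1)}$, and it vanishes when $\bb$ is a constant combination of the columns of $\bA$. Hence
\[
\mathcal K_k=\{\bb:\bg_0=\dots=\bg_{k-1}=0\}
\]
has codimension at most $\min\{kq,D\}=\sum_{l<k}w_l$.

Put $\delta_l=\rho^{la-\beta/2}$. Require the component of $\bb$ in $\mathcal K_l\ominus\mathcal K_{l+1}$ to have norm at most $\min\{1,\delta_l\}$ for each $l$, and the component in $\bigcap_k\mathcal K_k$ to have norm at most $1$. Since $\delta_l$ is nondecreasing, $\|\bg_l\|\le C\delta_l$, which gives the stated bound on $\bH\bv$. The probability of these requirements is at least $c\rho^{-\phi}$, where
\[
\phi=\sum_l\dim(\mathcal K_l\ominus\mathcal K_{l+1})\,(\beta-2la)^+ .
\]
Summation by parts gives $\phi\le\Phi(\beta,a)$.
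\end{proof}

\begin{lemma}\label{lem:union}
Let $\beta\ge2a\ge0$ and $\phi\le\Phi(\beta,a)$. Take $n\doteq\rho^a$ points $z_j$ of the unit circle at mutual distances $\dotgt\rho^{-a}$. Suppose the events $E_j$ have probability $\dotgt\rho^{-\phi}$, uniformly in $j$, and $E_j$ implies $\sigma(z_j)^2\le C\rho^{-\beta}$. Then $\Pr[\bigcup_jE_j]\dotgt\rho^{\,a-\phi}$.
\end{lemma}
\begin{proof}
The case $a=0$ is trivial, so let $0<\eta<a$. Let $Z$ be the number of events that occur, so that $\bbe Z\dotgt\rho^{a-\phi}$. If $Z\ge\rho^\gamma$ with $\gamma\ge\eta$, then $\mathcal A(\beta-o(1),a-\gamma+o(1))$ occurs. Summing Lemma~\ref{lem:upper} over dyadic values of $Z$ gives
\[
\bbe[Z;\,Z\ge\rho^\eta]\dotlt\rho^{\,a-\Phi(\beta,a-\eta)}\le\rho^{\,a-\Phi(\beta,a)-2q\eta},
\]
where the last step uses $w_1=q$ and $\beta\ge2a$. This is negligible compared with $\bbe Z$. Hence $\Pr[Z\ge1]\dotgt\rho^{a-\phi-\eta}$, and $\eta$ is arbitrary.
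\end{proof}

\subsection{Outage Analysis}

We begin with a bound that holds for every precoder. A fade of width $\rho^{-a}$ affects a fraction $\rho^{-a}$ of the signal space, and a precoder with less redundancy than this cannot avoid it.

\begin{lemma}[Arbitrary precoders]\label{lem:any}
For any sequence of linear schemes with $\zeta\dotlt\rho^{-\ell}$, where $\ell>0$,
\[
\Pr[\varepsilon>2^{-R}]\dotgt\rho^{-\Psi_r(a^*)} .
\]
Here $a^*=\min\{\ell,r,1-r\}$ for MMSE and $a^*=\min\{\ell,1-r\}$ for ZF equalization.
\end{lemma}
\begin{proof}
Take a small $\eta>0$ and set $a=a^*-3\eta$ and $\beta=1-r+a+2\eta$. Note that $\beta\ge2a$. Note also that $T\dotgt\rho^\ell$, because $\zeta\ge\nu/(T+\nu)$.

\emph{A narrowband pulse.} Let $g=\lceil\rho^{a+\eta}\rceil$ and let $p$ be a large constant. For $|z_0|=1$, let $\psi$ be the polynomial $\big(\sum_{i<g}(z/z_0)^i\big)^p$ scaled to unit energy. Before scaling, its coefficients have modulus at most $g^{p-1}$. Their moduli sum to $g^p$, so its energy is at least $g^{2p-1}/p$. Therefore $|\psi_k|^2\le p/g$ for all $k$. At points of the circle with $|z-z_0|>\rho^{-a}$ we have $|\psi(z)|^2\le Cg\rho^{-2p\eta}\le\rho^{-\beta}$, if $p$ is large enough.

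\emph{Choice of $z_0$.} Put $S=pg+M\nu$ and $n=\lfloor T/S\rfloor$, which is of order $T/g$. With $\boldsymbol e_j$ the unit vectors of $\mathbb C^M$, define
\[
W(z_0)=\sum_{i<n}\ \sum_{t=0}^{(M-1)\nu}\ \sum_{j=1}^M\big\|\bP^H(z^{Si+t}\psi\,\boldsymbol e_j)\big\|^2 .
\]
When $W$ is averaged over $z_0$, the cross terms between different coefficients of $\psi$ vanish. The average is therefore at most $C\|\bP\|_F^2/g\le Cn$. So $W\le Cn$, with a larger $C$, on half of the circle. This half contains $\doteq\rho^a$ points at mutual distances at least $\rho^{-a}$, and they do not depend on the channel. By Lemmas~\ref{lem:lower} and~\ref{lem:union}, $E(z_0)$ occurs at one of these points with probability $\dotgt\rho^{a-\Phi(\beta,a)}$.

\emph{A weak subspace.} Suppose this happens, and put $\bx_i=z^{Si}\psi\bv$ for $0\le i<n$. These sequences have disjoint supports, and so do their channel outputs. By Parseval's identity, $\|\bx_i\|\ge1/2$ and $\|\bH\bx_i\|^2\le C\rho^{-\beta}$. Thus $\|\bH\bx\|^2\le C\rho^{-\beta}\|\bx\|^2$ on their span $\mathcal N$. If $\Pi$ is the orthogonal projection on $\mathcal N$, then
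\[
\|\Pi\bP\|_F^2=\sum_i\frac{\|\bP^H\bx_i\|^2}{\|\bx_i\|^2}\le CW(z_0)\le Cn .
\]
The space $\{\bs:\bP\bs\in\mathcal N\}$ has dimension at least $n-(MT-K)$. This is at least $n/2$ because $a+\eta<\ell$. An orthonormal basis $\{\bs_i\}$ of this space satisfies $\sum_i\|\bG\bs_i\|^2\le Cn\rho^{-\beta}$. Since $f$ is positive, convex and decreasing,
\[
\varepsilon\ge\frac1K\sum_if(\|\bG\bs_i\|^2)\ge\frac{n}{2MT}f(C\rho^{-\beta})\ge c\rho^{-a-\eta}\rho^{\beta-1}=c\rho^{\eta-r}.
\]
In the MMSE case we used $\beta<1$, which follows from $a^*\le r$. So an outage occurs, and we let $\eta\to0$.
\end{proof}

\begin{theorem}[MMSE outage]\label{th:outage}
With MMSE equalization,
\[
\dout=\begin{cases}
\Psi_r(\min\{\ell,r,1-r\}) & \text{for ZP},\\
\Psi_r(\min\{r,1-r\}) & \text{for CP with $\ell>r$ and for serial transmission},\\
q(1-r)+(q-1)\min\{\ell,1-r\} & \text{for CP with $\ell<r$}.
\end{cases}
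\]
\end{theorem}
\begin{proof}
\emph{Upper bound on the outage probability.} Let $\rho^{-a}$ be the fraction of the eigenvalues of $\bG^H\bG$ that are at most $\rho^{-\beta}$. For serial transmission, let it be the fraction of the circle on which $\sigma^2\le\rho^{-\beta}$. Eigenvalues above $1$ contribute at most $1/\rho$ to $\varepsilon$. Split the others into dyadic ranges, with all those below $1/\rho$ in one range. An outage forces $\rho^{-a}\rho^{\beta-1}\dotgt\rho^{-r}$ for one of $O(\log\rho)$ values $\beta\in[0,1]$. Up to $o(1)$, this means
\begin{equation}\label{eq:constraints}
\beta\ge1-r+a,\qquad a\le r,\qquad\text{and, for ZP and CP,}\quad a\le\ell .
\end{equation}
The last condition holds because at least one eigenvalue is counted. We also round $\rho^{-a}$ to a power of two, so that only $O(\log^2\rho)$ pairs $(\beta,a)$ occur.

For serial transmission, Lemma~\ref{lem:upper} bounds the probability of each pair by $\rho^{a-\Phi(\beta,a)}\dotlt\rho^{-\Psi_r(a)}$.

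For ZP, let $\{\bx_i\}$ be an orthonormal eigenbasis of $\bG^H\bG$. Then $\sum_i\bx_i(z)\bx_i(z)^H=L\boldsymbol I$ on the circle. For convex $\varphi$, Jensen's inequality therefore gives the familiar bound
\[
\tr\varphi(\bG^H\bG)\le\frac{L}{2\pi}\int_0^{2\pi}\tr\varphi\big(\bH(e^{j\theta})^H\bH(e^{j\theta})\big)\,d\theta .
\]
With $\varphi(x)=(2\rho^{-\beta}-x)^+$, it shows that $\sigma^2\le2\rho^{-\beta}$ on a fraction at least $\rho^{-a}/2$ of the circle. Lemma~\ref{lem:upper} again gives $\rho^{-\Psi_r(a)}$.

For CP, at least $L\rho^{-a}$ tones have $\sigma^2\le\rho^{-\beta}$. If $L\rho^{-a}\ge n_0$, Lemma~\ref{lem:upper} gives $\rho^{-\Psi_r(a)}$. Otherwise $a=\ell+o(1)$, which is impossible when $\ell>r$. When it is possible, \eqref{eq:tone} and a union bound over the tones give the exponent
\begin{equation}\label{eq:single}
q(1-r+\ell)-\ell=q(1-r)+(q-1)\ell .
\end{equation}

It remains to minimize over the allowed $a$. The function $\Psi_r$ decreases up to $1-r$ and does not decrease afterwards. For $\ell\le1-r$ the value \eqref{eq:single} is at most $\Psi_r(\ell)$, and for $\ell>1-r$ it is at least $\Psi_r(1-r)=(2q-1)(1-r)$. This gives the three stated exponents.

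\emph{Lower bound on the outage probability.} Lemma~\ref{lem:any} covers ZP with $\ell>0$, and CP with $\ell>\min\{r,1-r\}$. Three cases remain; in each we let $\eta\to0$ at the end.

For ZP with $\ell=0$, stack the taps into an $N(\nu+1)\times M$ matrix. Its squared smallest singular value is below $\rho^{r-1-\eta}$ with probability $\doteq\rho^{-D(1-r+\eta)}$. Then $\bG^H\bG$ has an eigenvalue this small, and $\varepsilon\dotgt\rho^{\eta-r}$.

For CP with $\ell<r$ and $\ell\le1-r$, take $\beta=1-r+\ell+\eta$. A single tone with $\sigma^2\le\rho^{-\beta}$ gives $\varepsilon\dotgt\rho^{\eta-r}$. By \eqref{eq:tone} and Lemma~\ref{lem:union}, such a tone exists with probability $\dotgt\rho^{\ell-q\beta}$.

For serial transmission, apply Lemmas~\ref{lem:lower} and~\ref{lem:union} with $a=\min\{r,1-r\}-2\eta$ and $\beta=1-r+a+\eta$. The resulting arc gives $\varepsilon\ge c\rho^{\eta-r}$.
\end{proof}

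For $r<1/2$ the diversity of the SC-FDE jumps at $\ell=r$. The next theorem describes this jump for one transmit antenna. It includes fixed rates and fixed block lengths.

\begin{theorem}[Block lengths of order $2^R$]\label{th:window}
Let $M=1$ and $0\le r\le1/2$, and suppose that $2^{-R}L$ converges to a positive non-integer $\mu$. The MMSE SC-FDE has
\[
\dout=N\sum_{l=0}^{\min\{\nu,\lfloor\mu\rfloor\}}(1-2lr)^+-r .
\]
\end{theorem}
\begin{proof}
Here $L\doteq\rho^r$, and outage means $\sum_k(1+\rho\|\bH(z_k)\|^2)^{-1}>\mu+o(1)$. Put $t=\lfloor\mu\rfloor+1$, which is at most $L$ for large $\rho$. Call a tone weak if $\|\bH(z_k)\|^2\le\rho^{\eta-1}$.

Suppose an outage occurs with fewer than $t$ weak tones. The other tones then contribute at least a constant to the sum. So for some $\gamma\in[\eta,r]$ there are $\dotgt\rho^\gamma$ tones with $\|\bH(z_k)\|^2\dotlt\rho^{\gamma-1}$. By Lemma~\ref{lem:upper} this has exponent at least $\Psi_r(r-\gamma)\ge\Psi_r(r)=\Phi(1,r)-r$, which is at least the claimed value.

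Suppose instead that there are $t$ weak tones. Let $k$ be the largest integer with $k\le\min\{\nu,t-1\}$ and $2kr<1$, and consider distinct tones $y_0,\dots,y_k$. The polynomial $\prod_{i<l}(z-y_i)$ has degree at most $\nu$ and bounded coefficients. Hence, given $\bH(y_0),\dots,\bH(y_{l-1})$, the entries of $\bH(y_l)$ are independent with variance at least $c\prod_{i<l}|y_l-y_i|^2$. For $l\ge1$, summing over the tones $y$ other than the $y_i$ gives
\[
\sum_y\prod_{i<l}|y-y_i|^{-2N}\le\sum_{i<l}\sum_y|y-y_i|^{-2Nl}\le CL^{2Nl}.
\]
We sum over $y_k,\dots,y_0$ in turn. The probability that some $k+1$ tones are weak is then at most $CL\prod_{l=0}^k(\rho^{\eta-1}L^{2l})^N$, as required.

For the reverse bound, put $\beta=1+\eta$ and take $t$ consecutive tones. The divided differences of $\bH$ at these tones vanish beyond order $\nu$. Up to that order they are obtained from the taps by a bounded unit triangular map. Require the difference of order $l$ to have norm at most $\min\{1,\rho^{-\beta/2}L^l\}$ for $l\le\min\{\nu,t-1\}$. This has probability $\dotgt\rho^{-\phi}$, where $\phi=N\sum_{l\le\min\{\nu,t-1\}}(\beta-2lr)^+$. By Newton's formula all $t$ tones then have $\|\bH\|^2\le C\rho^{-\beta}$, which causes an outage because $t>\mu$. Lemma~\ref{lem:union}, applied to the $L$ positions, gives probability $\dotgt\rho^{r-\phi}$. Let $\eta\to0$.
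\end{proof}

\subsection{Error Probability Analysis}

The residual ISI is not Gaussian. For $r>0$ this does not affect the exponent.

\begin{lemma}\label{lem:slicer}
Fix the channel and a linear equalizer. Suppose the estimate of some symbol has mean-square error $e$, and let $\eta>0$.
\begin{enumerate}
\item[(a)] If $e\le\rho^{-r-\eta}$, the slicer errs on that symbol with probability at most $4\exp(-\rho^{\eta/2})$ for large $\rho$.
\item[(b)] If $e\ge\rho^{-r+\eta}$, it errs with probability at least $1/13$ for large $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The squared minimum distance of the constellation is $6/(2^R-1)\doteq\rho^{-r}$. The real and imaginary parts of the estimation error each have variance $e/2$. Each is a linear combination of Gaussian noise and of the real and imaginary parts of the symbols, which are independent, symmetric and uniformly bounded. Part (a) follows from Hoeffding's inequality.

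For (b), the fourth moment of the real part is at most $3(e/2)^2$. By the Paley--Zygmund inequality, its modulus exceeds $\sqrt e/2$ with probability at least $1/12$. This causes an error unless the transmitted point is on the boundary of the constellation, which has probability $o(1)$.
\end{proof}

\begin{theorem}[DMT of linear equalization]\label{th:main}
Let $0<r<1$.
\begin{enumerate}
\item[(i)] In every case of Theorem~\ref{th:outage}, $d=\dout$.
\item[(ii)] Let $\ell>0$. Every sequence of linear schemes with redundancy $\zeta\dotlt\rho^{-\ell}$, used with any linear equalizer and a slicer, has
\[
P_{\rm err}\dotgt\rho^{-\Psi_r(\min\{\ell,r,1-r\})}.
\]
Zero padding with $L\doteq\rho^\ell$ and MMSE equalization attains this bound.
\end{enumerate}
\end{theorem}
\begin{proof}
If the MMSE equalizer has $\varepsilon>\rho^{\eta-r}$, then some symbol has mean-square error above $\rho^{\eta-r}$ under every linear equalizer. By Lemma~\ref{lem:slicer}(b), $P_{\rm err}\ge\Pr[\varepsilon>\rho^{\eta-r}]/13$. The exponents in Lemma~\ref{lem:any} and Theorem~\ref{th:outage} are continuous in $r$ in each case. Letting $\eta\to0$ gives the bound in (ii) and the lower bounds on $P_{\rm err}$ in (i).

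For the upper bounds we need to control the worst symbol. For CP and serial transmission the error variance depends only on the antenna, so it is at most $M\varepsilon$. For ZP, a block of length $L$ can be placed inside a block of length $2L$ in $L+1$ ways. Adding unknown symbols cannot decrease an error variance. Each error variance for length $L$ is therefore at most $2M\varepsilon'$, where $\varepsilon'$ is the mean for length $2L$.

Outside an outage at multiplexing gain $r+\eta$, Lemma~\ref{lem:slicer}(a) now applies to every symbol, with $\eta/2$ in place of $\eta$. The number of symbols is polynomial in $\rho$, so a union bound makes the error probability smaller than any power of $\rho$. Hence $P_{\rm err}\dotlt\rho^{-\dout(r+\eta)}$, and we let $\eta\to0$.
\end{proof}

\begin{remark}
The assumption $r>0$ is needed in Theorem~\ref{th:main}(i). Take $M=N=1$, a fixed constellation and a fixed CP block length. Two blocks that differ by a constant sequence differ on only one tone, so uncoded transmission has diversity one even with ML detection; see~\cite{WMG}. The fixed-rate formula of~\cite{TN}, like Theorem~\ref{th:window}, should therefore be read as a statement about outage.
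\end{remark}

\section{Zero-Forcing Diversity}\label{sec:zf}

The ZF error variance is unbounded. An arbitrarily narrow fade can thus cause an outage, and the constraint $a\le r$ disappears.

\begin{theorem}\label{th:zf}
With ZF equalization and $0<r<1$,
\[
d=\dout=\begin{cases}
\Psi_r(\min\{\ell,1-r\}) & \text{for ZP},\\
q(1-r)+(q-1)\min\{\ell,1-r\} & \text{for CP},\\
(2q-1)(1-r) & \text{for serial transmission}.
\end{cases}
\]
\end{theorem}
\begin{proof}
Except on an event whose probability is smaller than any power of $\rho$, the taps are bounded by $\log\rho$. Then $\sigma$ is Lipschitz on the circle with constant $C\log\rho$. Applying \eqref{eq:tone} on a net of spacing $\rho^{-B/2}$ gives
\[
\Pr\Big[\min_{|z|=1}\sigma(z)^2\le\rho^{-B}\Big]\dotlt\rho^{-B/2},
\]
which is negligible for a large constant $B$. In all three formats the eigenvalues of $\bG^H\bG$ are at least $\min\sigma^2$.

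The upper bound in the proof of Theorem~\ref{th:outage} now applies with $\beta\in[0,B]$. It gives \eqref{eq:constraints} without the condition $a\le r$, and for CP the single-tone exponent \eqref{eq:single} is always available. Minimizing gives the stated values.

For the lower bound on the outage probability, Lemma~\ref{lem:any} covers ZP with $\ell>0$ and CP with $\ell>1-r$. The three remaining constructions in the proof of Theorem~\ref{th:outage} cover the other cases. The single-tone construction no longer needs $\ell<r$, and for serial transmission we take $a=1-r-2\eta$. Finally, the proof of Theorem~\ref{th:main}(i) applies unchanged to the ZF error variances.
\end{proof}

\section{Numerical Examples}\label{sec:examples}

The two-tap scalar channel provides an independent check. With $s=|h_0|+|h_1|$ and $u=\big||h_0|-|h_1|\big|$, the serial MMSE equalizer has
\[
\varepsilon=\big[(1+\rho s^2)(1+\rho u^2)\big]^{-1/2}.
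\]
For $0\le\alpha\le\beta$, the event $\{s^2\le\rho^{-\alpha},\,u^2\le\rho^{-\beta}\}$ has exponent $(3\alpha+\beta)/2$. An outage requires $(1-\alpha)^++(1-\beta)^+\le2r$. Minimizing gives $2-3r$ for $r\le1/2$ and $1-r$ for $r\ge1/2$, in agreement with Theorem~\ref{th:outage}.

For a scalar channel with $\nu=3$, the serial MMSE tradeoff is the polygon through the points
\[
(r,d)=(0,4),\ (\tfrac16,\tfrac{11}6),\ (\tfrac14,\tfrac54),\ (\tfrac12,\tfrac12),\ (1,0).
\]
The optimal tradeoff is $4(1-r)$, which at $r=1/4$ is $3$ rather than $5/4$.

For $M=2$, $N=3$ and $\nu=1$ we have $q=2$, $D=5$ and $(w_0,w_1,w_2)=(2,2,1)$. At $r=0.2$ the theorems give the following diversity gains.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $\ell=0$ & $\ell=0.1$ & $\ell=0.4$ & $\ell=1$\\
\hline
ZP, MMSE & 4.0 & 3.6 & 3.2 & 3.2\\
ZP, ZF & 4.0 & 3.6 & 2.8 & 2.4\\
CP, MMSE & 1.6 & 1.7 & 3.2 & 3.2\\
CP, ZF & 1.6 & 1.7 & 2.0 & 2.4\\
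\hline
\end{tabular}
\end{center}
Longer blocks help the cyclic prefix and hurt zero padding, and the two formats meet at the serial value.

\section{Discussion and Conclusion}\label{sec:conclusion}

We have determined how the diversity of linear equalization depends on the numbers of antennas, the channel memory, the rate and the block length. At positive multiplexing gain, the dominant cause of error is a narrowband fade. For a scalar channel this is a cluster of zeros of $H(z)$ near one point of the unit circle. A fade of width $\rho^{-a}$ constrains the $l$-th derivative of the frequency response less than its value, by $2la$ in the exponent, so the higher derivatives soon stop contributing.

For the SC-FDE, the condition $L\gg2^R$ suggested by~\cite{TN} is what is needed to match the infinite-length MMSE equalizer when $r<1/2$. It does not restore full diversity. For $r\le1/2$, every linear transceiver with redundancy at most $2^{-R}$ has
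\[
d\le q\sum_{l\ge0}(1-2lr)^+-r\le\frac{q(1+r)^2}{4r}-r ,
\]
whatever the number of paths. By Theorem~\ref{th:main}, more diversity can be obtained only with more redundancy, and no precoder uses redundancy better than zero padding does.

The exponents are unchanged for any power-delay profile or spatial correlation with nonsingular covariance. The density of such taps lies between multiples of two scaled i.i.d.\ Gaussian densities, and scaling the taps only scales $\rho$.

Two limitations remain. We have described the transition of the MMSE SC-FDE at $\ell=r$ only for $M=1$ and non-integer $\mu$. Also, Theorem~\ref{th:main}(ii) concerns a common constellation and symbol-by-symbol decisions. It does not apply to outer codes that are decoded jointly across subcarriers.

\appendix
\section{Proof of Lemma~\ref{lem:upper}}

Put $\epsilon=\rho^{-a}$, $\delta_l=\rho^{-\beta/2}\epsilon^{-l}$ and $m=M-1$. We construct an analytic approximate null vector of $\bH(z)$, bound the probability of the resulting constraints for each fixed vector, and integrate over that vector. The integration uses the fact that minors of a Hankel matrix have diagonal leading terms~\cite{Conca}. It is an elementary instance of the principle that a squarefree leading monomial controls the singularities of a polynomial; see, e.g.,~\cite{Knutson}. No result from these papers is needed.

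\emph{Step 1: an analytic null vector.} On $\mathcal A(\beta,a)$, one of the $n_0$ points, say $z_1$, is at distance at least $\epsilon/2$ from every zero of every minor of $\bH(z)$. Factor each minor into linear terms. Throughout the disc $|z-z_1|\le\epsilon/4$, its modulus is then within a constant factor of its modulus at $z_1$.

Choose the $m\times m$ minor that is largest at $z_1$; for $m=0$ this is the empty minor $1$. The product of the $k$ largest singular values is comparable to the largest $k\times k$ minor. So on the disc, every $M\times M$ minor is at most $C\delta_0$ times the chosen one in modulus.

Permute the columns so that the chosen minor omits the last one, and write $\bH=[\bA\ \bb]$. Let $\bu(z)\in\mathbb C^m$ solve $\bA\bu+\bb=0$ in the rows of the chosen minor. By Cramer's rule, the entries of $\bu$ are $m\times m$ minors divided by the chosen one. The other entries of $\bg=\bA\bu+\bb$ are $M\times M$ minors divided by it. Thus $\bu$ is analytic on the disc, $\|\bu\|\le C$ and $\|\bg\|\le C\delta_0$.

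Pick $z_0$ within $\epsilon/8$ of $z_1$ from a fixed net of $O(\rho^a)$ points on the circle. From now on subscripts denote Taylor coefficients at $z_0$, with $\bb_l=0$ for $l>\nu$ and $\bu_l=0$ for $l<0$. Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
\|\bu_l\|\le C_l\,\epsilon^{-l},\qquad
\|\bg_l\|=\Big\|\bb_l+\sum_{t=0}^{\nu}\bA_t\bu_{l-t}\Big\|\le C_l\,\delta_l .
\end{equation}
The choices of $z_0$ and of the last column cost a factor $O(\rho^a)$. It remains to show, for fixed choices, that \eqref{eq:cauchy} has a solution $\bu$ with probability $\dotlt\rho^{-\Phi(\beta,a)}$.

The coefficients $\bA_t,\bb_t$ are the image of the taps under a bounded linear map of determinant one. They have a bounded joint density, and we may assume that their entries are bounded by $\log\rho$.

\emph{Step 2: selecting the constraints.} Let $\lambda$ be the number of levels $l\ge0$ with $w_l>0$ and $\delta_l<1$. If $\lambda=0$ there is nothing to prove. Otherwise put
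\[
p^*=\sum_{l<\lambda}(m+w_l)=N(\lambda-1)+m+w_{\lambda-1}.
\]
Call the $i$-th entry of $\bg_l$ constraint $p=Nl+i$, and keep the constraints with $p\le p^*$. Thus $m+w_l$ constraints are kept at each level $l<\lambda$.

Denote the $j$-th entry of $\bu_l$ by $\xi_{ml+j}$, and the $(i,j)$ entry of $\bA_t$ by $\alpha_{i,\,m(\nu-t)+j}$. Constraint $p=Nl+i$ then reads
\[
g_p=b_{l,i}+\sum_{\kappa=1}^{m(\nu+1)}\alpha_{i,\kappa}\,\xi_{m(l-\nu)+\kappa},
\]
where $\xi_n=0$ for $n\le0$. Only $\xi_1,\dots,\xi_{m\lambda}$ occur.

Put $n(p)=m\lambda-p^*+p$, and call $p$ \emph{paired} if $n(p)>m$. The paired constraints correspond one-to-one to the variables $\xi_{m+1},\dots,\xi_{m\lambda}$. An unpaired constraint has $p\le m+\sum_{l<\lambda}w_l\le m+D=N(\nu+1)$, so its level is at most $\nu$. We assign to it the channel variable $b_{l,i}$.

To a paired constraint we assign $\alpha_{i,\kappa(p)}$, where $\kappa(p)=n(p)-m(l-\nu)$. This is the coefficient of $\xi_{n(p)}$ in $g_p$. Since $\kappa(p+N)=\kappa(p)+q$, the variables assigned within a row $i$ are distinct. We check that $1\le\kappa(p)\le m(\nu+1)$.
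\begin{itemize}
\item For $l\le\nu+1$, the lower bound follows from $n(p)>m$. For larger $l$ it follows by induction, since every kept constraint of level at least $\nu+1$ is paired.
\item The upper bound is equivalent to $p^*-p\ge m(\lambda-1-l)$. This is clear for $l=\lambda-1$. For smaller $l$ it follows from $p^*-p\ge N(\lambda-2-l)+m$.
\end{itemize}

\emph{Step 3: the Jacobian.} For fixed $\xi$, the kept constraints are affine in the assigned channel variables. Each $b_{l,i}$ occurs in only one constraint, and different rows involve different variables. Up to sign, the determinant of this affine map is therefore
\[
F(\xi)=\prod_{i=1}^N\det\big[\xi_{m(l-\nu)+\kappa(p')}\big]_{p,p'},
\]
where $p=Nl+i$ and $p'$ run over the paired constraints of row $i$. Empty determinants equal $1$.

In each of these matrices the index of $\xi$ increases strictly along rows and columns, and the diagonal entries are the $\xi_{n(p)}$. Let $F_n$ be the product of the leading principal minors formed by the constraints with $n(p)\le n$. Then $F_m=1$ and $F_{m\lambda}=F$. The variable $\xi_n$ occurs in $F_n$ only once, in the last diagonal position of one minor, and no later variable occurs. Hence
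\[
F_n=\xi_nF_{n-1}+G_n ,
\]
where $F_{n-1}$ and $G_n$ depend only on $\xi_1,\dots,\xi_{n-1}$.

For $0<s<1$ and complex numbers $A\ne0$ and $B$, integration over a disc of radius $U$ gives
\[
\int_{|\xi|\le U}|A\xi+B|^{-2s}\,d^2\xi\le\frac{\pi}{1-s}\,U^{2-2s}|A|^{-2s}.
\]
Let $\Omega$ be the polydisc on which $|\xi_n|\le C$ for $n\le m$ and $|\xi_n|\le C\epsilon^{-\lambda}$ for $m<n\le m\lambda$. Integrating over $\xi_{m\lambda},\dots,\xi_{m+1}$ in this order, and then over the remaining variables, gives
\begin{equation}\label{eq:integral}
\int_\Omega|F|^{-2s}\le C_s\,\rho^{C(1-s)} .
\end{equation}

\emph{Step 4: integration over the null vector.} Let $\mathcal E(\xi)$ be the event that the channel coefficients are bounded by $\log\rho$ and that $|g_p|\le C\delta_l\log\rho$ for all kept constraints. Put $\Delta=\prod_{l<\lambda}\delta_l^{2(m+w_l)}$. Changing variables from the assigned channel variables to the $g_p$ gives
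\[
\Pr[\mathcal E(\xi)]\le\min\big\{1,(\log\rho)^C\Delta|F(\xi)|^{-2}\big\}\le(\log\rho)^C\Delta^s|F(\xi)|^{-2s}.
\]

Suppose \eqref{eq:cauchy} has a solution. Because $\delta_l$ is nondecreasing, $\mathcal E(\xi)$ still holds when each entry of $\bu_l$, $l<\lambda$, is moved by at most $\delta_l$. These perturbations fill a subset of $\Omega$ of volume at least $\prod_{l<\lambda}\delta_l^{2m}$. By Fubini's theorem and \eqref{eq:integral}, the probability that a solution exists is at most
\[
\prod_{l<\lambda}\delta_l^{-2m}\int_\Omega\Pr[\mathcal E(\xi)]
\le C_s(\log\rho)^C\rho^{C(1-s)}\prod_{l<\lambda}\delta_l^{2w_l}.
\]
The last product equals $\rho^{-\Phi(\beta,a)}$. The constants are uniform for bounded $\beta$ and $a$, and $s$ can be taken arbitrarily close to $1$. This proves the lemma. \qed

\end{document}
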